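\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{\overline{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
\bf \Large On the rank of the intersection of free subgroups in hyperbolic groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

We construct a torsion-free hyperbolic group in which the rank of the intersection of two quasiconvex free subgroups has no recursive bound in terms of their ranks, even if one of the subgroups is fixed and has rank 2. Thus the Hanna Neumann inequality, which extends from free to virtually free groups, has no effective analogue for hyperbolic groups. The same group contains a finitely generated free subgroup which is not quasiconvex, although each nontrivial element lies in only finitely many of its conjugates. This gives a negative answer to a question of Mitra.

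\vspace{0.5cm}

\subsection*{1. Introduction.}

Howson \cite{How} showed that two finitely generated subgroups $H$, $K$ of a free group have a finitely generated intersection. Hanna Neumann \cite{HN} obtained the estimate
\begin{equation}\label{hn}
\rr(H\cap K)\leqslant c\cdot\rr(H)\,\rr(K)
\end{equation}
with $c=2$. Here $r(H)$ is the rank and $\rr(H)=\max(r(H)-1,0)$. Friedman \cite{Fr} and Mineyev \cite{Min} proved her conjecture that one can take $c=1$.

Zakharov \cite{Za} extended (\ref{hn}) to free subgroups of a virtually free group, with $c=6n$, where $n$ is the least index of a free subgroup. Klyachko and Ponfilenko \cite{KP} lowered this to $c=n$; see also \cite{KZ}. With the Euler characteristic in place of the rank, the inequality is known for surface groups \cite{AJ}, and for limit groups and many graphs of free groups with cyclic edge groups \cite{FM}.

Virtually free groups are the simplest hyperbolic groups, and it is natural to ask what remains of (\ref{hn}) in an arbitrary hyperbolic group $G$. One has to assume that the subgroups are quasiconvex, which is automatic in the virtually free case. Their intersection is then finitely generated, by a theorem of Short \cite{Sh}. In 2026 Lazarovich and Munro \cite{LM} proved that for torsion-free locally quasiconvex subgroups, and so for quasiconvex free subgroups, the rank of the intersection is bounded by a number which depends only on $G$ and on the two ranks.

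In this article we show that their theorem cannot be made effective. For a suitable group $G$ the bound cannot be bilinear, polynomial, or even recursive. In the same group, quasiconvexity of free subgroups is undecidable.

The construction also settles a question on intersections of conjugates. By \cite{GMRS}, a quasiconvex subgroup $K$ of a torsion-free hyperbolic group $G$ has {\it finite height}: the number of cosets $gK$ fixed by a nontrivial element of $G$ is bounded. Swarup asked whether the converse holds for finitely presented $K$. Mitra asked whether $K$ must be undistorted as soon as the injectivity radius of the corresponding cover of a finite complex tends to infinity \cite{Mi}; these are Questions 1.8 and 1.9 of \cite{Be}. Mitra's condition says that each nontrivial element fixes finitely many cosets. We show that it does not imply quasiconvexity, even for free subgroups of small cancellation groups. Swarup's question itself is not answered here, since our subgroup has infinite height.

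Our group is a variant of the Rips construction \cite{Ri} in which the fibre is free and the stable letters act on subgroups of finite index. The idea of giving such a group a second splitting, in order to control its finite quotients, is due to Wise \cite{Wi}. We encode machines arithmetically, following Minsky \cite{Mk} and Conway \cite{Co}, and then by the growth of products of matrices, in the spirit of \cite{TB}. We also use a group of tree automorphisms of the kind introduced by P.M.~Neumann \cite{PN}.

\subsection*{2. Free groups, hyperbolic groups and register machines.}

We collect the standard facts which are used below. References are \cite{LS}, \cite{BH} and \cite{Mk}.

\subsubsection*{Subgroups of free groups}

Let $F$ be the free group on a finite set $\Sigma$. We identify an element $w\in F$ with its reduced word, of length $|w|$. A {\it $\Sigma$-graph} is an oriented graph with edges labelled by $\Sigma$, in which edges with the same label have different beginnings and different ends. A reduced word is {\it readable} in a $\Sigma$-graph if it labels some path. The labels of the closed paths at a base vertex form a subgroup of $F$, whose rank is at most the number of edges. If $K\subseteq F$ is finitely generated, then a nontrivial element of $F$ fixes only finitely many cosets of $K$, because the Schreier graph of $K$ has a finite core.

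The {\it pro-2 topology} of a group is defined by its normal subgroups of 2-power index. The group is {\it residually 2} if this topology is Hausdorff, as it is for free groups. Let $E'$ be normal and of 2-power index in $E$. A normal subgroup of 2-power index in $E'$ has finitely many conjugates in $E$, and their intersection has 2-power index. So $E$ induces on $E'$ its own pro-2 topology. If $E$ is free and $A$ is a free factor of $E'$, then the retraction $E'\to A$ is continuous. Therefore
\begin{equation}\label{pro2}
\text{$A$ is closed in $E$, and $E$ induces on $A$ its own pro-2 topology.}
\end{equation}

\subsubsection*{Hyperbolic groups}

A finite $C'(1/6)$ presentation in which no relator is a proper power defines a torsion-free hyperbolic group $G$. A finitely generated subgroup of $G$ is quasiconvex if and only if it is undistorted. Suppose $K\subseteq F\subseteq G$, where $F$ is as above and $K$ is finitely generated, and let $|\cdot|_G$ be the word length in $G$. Then $K$ is quasiconvex if and only if $|w|/|w|_G$ is bounded on $K\setminus\{1\}$.

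\subsubsection*{Register machines}

A register machine has finitely many states and finitely many registers, each holding a nonnegative integer. In a nonterminal state the machine either adds 1 to a register, or tests a register and subtracts 1 if it is positive. It then moves to a new state, which may depend on the test.

Assign distinct primes to the states and to the registers, and let $P$ be their product. The {\it code} of a configuration is the prime of its state, multiplied by the primes of the registers raised to their contents. The residue of the code modulo $P$ determines the state and the set of empty registers. Let $I\subseteq\{0,\dots,P-1\}$ be the set of residues of nonterminal configurations. On codes with residue $i\in I$, one step is multiplication by a fixed positive rational number whose denominator divides $P$ and $i$. So a step has the form
\begin{equation}\label{step}
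Pk+i\longmapsto\alpha_ik+\beta_i\qquad(i\in I),
\end{equation}
with nonnegative integers $\alpha_i$, $\beta_i$.

There is a machine for which it is undecidable whether it halts from a given configuration. Register machines can also print any computable sequence over a finite alphabet, a symbol being printed whenever a state labelled by it is visited.

\subsection*{3. The main results.}

All three theorems concern one group $G$, constructed in Section 4. It has a finite $C'(1/6)$ presentation, and it is the fundamental group of a finite graph of finitely generated free groups with one vertex group $F$.

\begin{theorem}\label{th1}
There are a torsion-free hyperbolic group $G$ and a quasiconvex free subgroup $H\subseteq G$ of rank $2$ with the following property. For every recursive function $\Theta:\mathbb N\to\mathbb N$ there is a quasiconvex free subgroup $K\subseteq G$ such that
$$\rr(H\cap K)>\Theta(\rr(K)).$$
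\end{theorem}

\begin{corollary}
No estimate $\rr(H\cap K)\leqslant\Theta(\rr(H),\rr(K))$ with $\Theta$ recursive holds for all quasiconvex free subgroups $H,K$ of $G$. In particular, {\rm(\ref{hn})} fails for every constant $c$.
\end{corollary}

\begin{theorem}\label{th2}
No algorithm decides whether a given finite subset of the free group $F$ generates a quasiconvex subgroup of $G$.
\end{theorem}

For general finitely generated subgroups of hyperbolic groups, undecidability of quasiconvexity follows from \cite{Ri}. The subgroups used there contain the Rips kernel and are not free.

\begin{theorem}\label{th3}
The group $G$ has a finitely generated free subgroup $K$ which is not quasiconvex, and such that every nontrivial element of $G$ fixes only finitely many cosets in $G/K$.
\end{theorem}

\begin{corollary}
Let $K$ be the subgroup from Theorem {\rm\ref{th3}}.
\begin{enumerate}
\item In the cover of the presentation complex of $G$ corresponding to $K$, the injectivity radius tends to infinity. Thus Mitra's question has a negative answer for hyperbolic groups.
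\item If $A\subseteq K$ is a nontrivial subgroup and $gAg^{-1}\subseteq A$, then a positive power of $g$ lies in $K$.
\end{enumerate}
\end{corollary}

Indeed, only finitely many elements of $G$ have length below a given bound, so only finitely many vertices of the cover lie on essential loops of such length. In the second statement, $A$ fixes all the cosets $g^{-j}K$ with $j\geqslant0$, so two of them coincide. This statement shows that the distortion of $K$ does not come from a mapping torus.

\subsection*{4. Construction of the group $G$.}

The stable letters of $G$ will be labelled by the moves of a machine. Matrices will detect every sequence of moves which is not the true computation. An auxiliary group $S$ will be used only for Theorem \ref{th3}.

\subsubsection*{The group $S$ and the machine}

Let $\Omega=\{0,1\}\times\{1,2,3,4\}$, and consider automorphisms of the rooted tree of words in $\Omega$, acting on the right. The {\it section} $\sigma|_\omega$ of an automorphism $\sigma$ at $\omega\in\Omega$ is defined by $(\omega u)^\sigma=\omega^\sigma u^{\sigma|_\omega}$. The alternating group $B$ on $\Omega$ acts by changing the first letter. Fix distinct $\omega_1,\omega_2,\omega_3\in\Omega$. For $\gamma\in B$, let $\tilde\gamma$ fix the first letter and have section $\tilde\gamma$ at $\omega_1$, section $\gamma$ at $\omega_2$, and trivial sections elsewhere. Let $S$ be generated by all $\gamma$ and $\tilde\gamma$. Sections of elements of $S$ lie in $S$.

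\begin{lemma}\label{lS}
A group $R$ of order $2^r$ embeds in $S$ so that it acts freely on $\Omega^r$.
\end{lemma}

$\square$ \: Conjugate $\tilde\gamma'$ by an element of $B$ which fixes $\omega_1$ and sends $\omega_2$ to $\omega_3$, and take the commutator of $\tilde\gamma$ with the result. We get an element which fixes the first letter and has section $\widetilde{[\gamma,\gamma']}$ at $\omega_1$ and trivial sections elsewhere. Interchanging the roles of $\omega_1$ and $\omega_2$, we get the single section $[\gamma,\gamma']$ at $\omega_2$. Since $B$ is perfect and transitive, any element of $S$ can be placed in this way at any letter. By induction, $S$ contains the $r$-fold iterated wreath product of $B$, acting on the first $r$ letters.

A chain of subgroups of successive index 2 gives an action of $R$ on the binary tree of depth $r$ which is free on the leaves $\{0,1\}^r$. Let $R$ act on $\Omega^r$ through the first coordinates of the letters. This action is free. At each vertex it uses either the identity or a product of four transpositions, so it lies in the wreath product. \: $\blacksquare$

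\vspace{0.2cm}
Let $E$ be free with basis $x_1,x_2$. Put $\Pi=E*S$, and let $\pi:\Pi\to S$ be the retraction which kills $E$. For $j=1,2$ and a generator $\sigma$ of $S$, let $\theta_{j,\sigma}$ be the automorphism of $\Pi$ which sends $x_j$ to $x_j\sigma$ and fixes $S$ and $x_{3-j}$. Every homomorphism $E\to S$ is the restriction of $\pi\theta$ for some product $\theta$ of the $\theta_{j,\sigma}$.

We call ${\rm id}$, the $\theta_{j,\sigma}$, and two further symbols $\delta$, $\varepsilon$ the {\it operations}. Fix a register machine whose states are labelled by operations, and which is the disjoint union of two machines:
\begin{itemize}
\item $\mathcal M_1$ has an undecidable halting problem, and all its states are labelled ${\rm id}$;
\item $\mathcal M_2$ runs forever from some configuration, and the sequence of labels it visits, with ${\rm id}$ omitted, contains every finite word in the other operations.
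\end{itemize}
Let $P,I,\alpha_i,\beta_i$ be as in (\ref{step}). The elements of $I\cup\{*\}$ are called {\it moves}. The operation of a move $i\in I$ is the label of the state determined by $i$. The operation of $*$ is ${\rm id}$.

\subsubsection*{The matrices}

Let the moves act on triples $(x,y,z)\in\Z\times\Z\times\mathbb Q$ by
\begin{align*}
*&:(x,y,z)\mapsto(x-P,\;y+1,\;4z),\\
i&:(x,y,z)\mapsto\bigl(\alpha_iy+\beta_i,\;0,\;4z+(2^{i-x}-1)^2\bigr).
\end{align*}
The {\it run} of a code $n$ is the following sequence of moves. Starting from $(n,0,0)$, make the move $*$ if $x\geqslant P$, make the move $i$ if $x=i\in I$, and stop otherwise. It leads from $(Pk+i,0,0)$ to $(\alpha_ik+\beta_i,0,0)$. So the run is finite exactly when the machine halts, and its length is at least the number of steps of the machine.

Put $d=4+2|I|$ and consider the row vector
$$\eta(x,y,z)=\bigl(1,\;z,\;2^{-x},\;4^{-x},\;(2^{-\alpha_jy})_{j\in I},\;(4^{-\alpha_jy})_{j\in I}\bigr)\in\mathbb Q^d.$$
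Each move transforms these coordinates linearly. So for each move $t$ there is a rational matrix $M_t$ with $\eta(t(x,y,z))=2\,\eta(x,y,z)M_t$. Given a code $n$ and any moves $t_1,t_2,\dots$, we write
$$\xi_0=\eta(n,0,0),\qquad\xi_k=\xi_0M_{t_1}\cdots M_{t_k}.$$
We denote by $\|\xi\|$ the sum of the absolute values of the coordinates of $\xi$.

\begin{lemma}\label{lM}
Along the run of $n$ we have $\|\xi_k\|\leqslant2^{-k}d$. For every infinite sequence of moves other than the run, $\liminf2^{-k}\|\xi_k\|>0$.
\end{lemma}

$\square$ \: The vector $2^k\xi_k$ is the value of $\eta$ after $k$ moves. Along the run $x,y\geqslant0$ and $z=0$, which gives the first statement.

Consider the first move of the other sequence which is not prescribed by the run. It is either a move $i$ made with $x\neq i$, or the move $*$ made with $x<P$. In the first case $z$ becomes positive, and each later move multiplies it by at least 4. In the second case $x$ becomes negative. If all later moves are $*$, each of them multiplies $4^{-x}$ by at least 4. Otherwise some move $i$ is made with $x<0$, and we argue as in the first case. \: $\blacksquare$

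\subsubsection*{Generators and relations}

Let $D$ be a common denominator of the entries of all $M_t$, and put $m=d(3D+5)$. For each move $t$ take a set $Q_t$ of {\it stable letters of type $t$}. It is a copy of $\{0,\dots,D-1\}^d\times\Omega$ if the operation of $t$ is $\delta$, and a copy of $\{0,\dots,D-1\}^d$ otherwise. For $q\in Q_t$ write $\hat q\in\Z^d$ for its first component, regarded as a column, and $\omega(q)$ for the second, if there is one. The group $Z=\Z^d\times\Pi$ acts on $Q_t$ on the right: $\Z^d$ acts by addition modulo $D$, and $\Pi$ acts on $\Omega$ through $\pi$. Let $Q$ be the disjoint union of the $Q_t$.

Let $Y$ consist of the standard basis $a_1,\dots,a_d$ of $\Z^d$, the generators of $\Pi$, and four more letters $b,c,e,f$. Take a copy $\bar Y$ of $Y$, three copies $Q^{(i)}=\{q^{(i)}\}$ of $Q$, and put
$$\Sigma=Y\sqcup\bar Y\sqcup Q^{(1)}\sqcup Q^{(2)}\sqcup Q^{(3)}\sqcup\{s_1,s_2\}.$$
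Let $F$ be free on $\Sigma$. Let $p=(p_1,p_2):F\to\Z^d\times\Pi$ send the generators of $Z$ in $Y$ to themselves and kill all other letters. Then $F$ acts on $Q$ through $p$, and we write $q\cdot v$ for this action. Fix an isomorphism $\varepsilon$ of $F$ onto a free factor of a normal subgroup of 2-power index in $E$.

For $q\in Q_t$ and $v\in F$ define $\psi(q,v)=(\psi_1(q,v),\psi_2(q,v))\in Z$ by
$$\psi_1(q,v)=M_t\bigl(\hat q+p_1(v)-\widehat{q\cdot v}\bigr),$$
$$\psi_2(q,v)=p_2(v),\qquad\theta_{j,\sigma}(p_2(v)),\qquad\pi(p_2(v))|_{\omega(q)},\qquad\varepsilon(v),$$
according as the operation of $t$ is ${\rm id}$, $\theta_{j,\sigma}$, $\delta$ or $\varepsilon$. The vector to which $M_t$ is applied lies in $D\Z^d$, so $\psi_1$ is integral. In all cases
$$\psi(q,vv')=\psi(q,v)\,\psi(q\cdot v,v').$$
Our group is
\begin{equation}\label{pres}
G=\bigl\langle\,\Sigma\sqcup Q\;\bigm|\;q\,a\,(q\cdot a)^{-1}=W_{q,a}\quad(q\in Q,\ a\in\Sigma)\,\bigr\rangle,
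\end{equation}
with the words $W_{q,a}$ given by the next lemma.

\begin{lemma}\label{lW}
There are reduced words $W_{q,a}\in F$ and an integer $\ell\geqslant2$ such that:
\begin{enumerate}
\item[\rm(W1)] $|W_{q,a}|\geqslant20\ell$, and no word of length $\ell$ has two occurrences in the list of all $W_{q,a}^{\pm1}$;
\item[\rm(W2)] the first $\ell$ and the last $\ell$ letters of $W_{q,a}$ are killed by $p$, and $W_{q,a}$ contains $a_j^{m}$ or $a_j^{-m}$ for every $j$;
\item[\rm(W3)] $p(W_{q,a})=\psi(q,a)$;
\item[\rm(W4)] the group $G$ is residually $2$.
\end{enumerate}
\end{lemma}

$\square$ \: Let $F'$ be free on $(\Sigma\sqcup Q)\setminus\{s_1,s_2\}$. Define automorphisms $\iota_1,\iota_2$ of $F'$. Each interchanges every letter of $Y$ with its copy in $\bar Y$, and
$$\iota_i:\quad q\mapsto q^{(i)},\qquad q^{(i)}\mapsto q^{(i)}q^{-1}q^{(i)},\qquad q^{(3-i)}\leftrightarrow q^{(3)}.$$
Notice that $\iota_i$ fixes $q^{-1}q^{(i)}$, and that $\iota_1$, $\iota_2$ act on $H_1(F';\Z/2)$ as commuting involutions. We write $\bar U=\iota_i(U)$ for a word $U$ in $Y$. Let $h$ denote the exponent sum of $b$.

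For a large integer $\kappa$ and $r\geqslant1$ put $J_r=ef^{r\kappa+1}ef^{r\kappa+2}\cdots ef^{r\kappa+\kappa}e$. Number the pairs $(q,a)$ by $k=1,2,\dots$, and for the $k$-th pair put
$$U=J_{3k}\;a_1^m\cdots a_d^m\;b^kcb^{-k}\;u_k\;J_{3k+1},\qquad V=b^{-h(a)}J_{3k+2}.$$
Here $u_k$ is a reduced word in the generators of $Z$, to be chosen shortly. If $a=s_i$, then $q\cdot a=q$, and we put
$$C_k=q^{-1}q^{(i)}U,\qquad W_{q,a}=q^{(i)}\,\bar U\,s_i\,U^{-1}\,(q^{(i)})^{-1}.$$
For the other letters $a$, let $i=2$ if $a\in Q^{(1)}$ and $i=1$ if not. Then $\iota_i(a)$ is a letter of $\Sigma\setminus Q^{(i)}$, and we put
\begin{align*}
C_k&=U\,q\,a\,(q\cdot a)^{-1}\,V,\\
W_{q,a}&=U^{-1}s_i^{-1}\,\bar U\,q^{(i)}\,\iota_i(a)\,\bigl((q\cdot a)^{(i)}\bigr)^{-1}\,\bar V\,s_i\,V^{-1}.
\end{align*}
In both cases $W_{q,a}$ is reduced, and the $k$-th relation of (\ref{pres}) is equivalent to
\begin{equation}\label{second}
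s_i\,C_k\,s_i^{-1}=\iota_i(C_k).
\end{equation}
Since $p$ kills $\bar U$, we can choose $u_k$, independently of $\kappa$, so that (W3) holds.

The words $W_{q,a}$ consist of words $J_r^{\pm1}$, $\bar J_r^{\pm1}$ and of connecting words. The connecting words do not depend on $\kappa$ and do not involve $e,f,\bar e,\bar f$. Each $J_r$ and each $\bar J_r$ is used at most once altogether, up to inversion. Let $\ell$ be a large enough constant multiple of $\kappa$. Then every subword of length $\ell$ contains a word $(ef^je)^{\pm1}$ or $(\bar e\bar f^j\bar e)^{\pm1}$, and such a word occurs only once in the list. Since $|J_r|\geqslant\kappa^2$, conditions (W1) and (W2) hold for large $\kappa$.

It remains to prove (W4). Let $\mathcal C_i\subseteq F'$ be generated by those $C_k$ for which (\ref{second}) involves $s_i$. Then $G$ is an HNN-extension of $F'$ in which $s_i$ conjugates $\mathcal C_i$ to $\iota_i(\mathcal C_i)$. The subgroup $h^{-1}(2^r\Z)\subseteq F'$ has a basis consisting of $b^{2^r}$ and the elements $b^jyb^{-j}$, where $y\neq b$ is a letter and $0\leqslant j<2^r$. We have $h(C_k)=0$. For large $r$, the basis element $b^kcb^{-k}$ occurs exactly once in $C_k$ and in no other $C_{k'}$. So the $C_k$ form part of a basis. By (\ref{pro2}), the subgroups $\mathcal C_i$, and hence also $\iota_i(\mathcal C_i)$, are closed in the pro-2 topology of $F'$.

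Consequently, the reduced form of a given $g\neq1$ stays reduced and nontrivial if $F'$ is replaced by a suitable finite 2-group quotient $R$, which we may take with characteristic kernel. Thus $g$ survives in the corresponding HNN-extension $G_R$ of $R$. Let $A$ be the group of automorphisms of $R$ generated by $\iota_1,\iota_2$. It acts on the Frattini quotient of $R$ as a 2-group, so it is a 2-group by Burnside's theorem. The homomorphism $G_R\to R\rtimes A$, $s_i\mapsto\iota_i$, is injective on $R$. Its kernel is therefore free, and it has 2-power index. So $G_R$ is residually 2. \: $\blacksquare$

\vspace{0.2cm}
A cyclic subword of length $2\ell+3$ of a relator of (\ref{pres}) contains $\ell$ consecutive letters of $W_{q,a}^{\pm1}$. By (W1), all pieces have length at most $2\ell+2\leqslant3\ell$, and no relator is a proper power. So (\ref{pres}) satisfies $C'(1/6)$, and $G$ is torsion-free and hyperbolic.

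\subsubsection*{The action on a tree}

Put $W_{q,a^{-1}}=(W_{q\cdot a^{-1},a})^{-1}$. For $v=y_1\cdots y_k\in F$, with $y_j\in\Sigma^{\pm1}$, define
\begin{equation}\label{phi}
\phi_q(v)=W_{q,y_1}\,W_{q\cdot y_1,\,y_2}\cdots W_{q\cdot y_1\cdots y_{k-1},\,y_k}\in F.
\end{equation}
Then $p(\phi_q(v))=\psi(q,v)$, and in $G$ we have
\begin{equation}\label{push}
q\,v=\phi_q(v)\,(q\cdot v).
\end{equation}
If $v$ is reduced, then by (W1) fewer than $\ell$ letters cancel at either end of a factor in (\ref{phi}). We call the surviving part of a factor a {\it block}. Blocks are longer than $18\ell$. Let $\Lambda$ be the greatest length of a word $W_{q,a}$.

In particular, $\phi_q$ is an injective homomorphism on the stabilizer of $q$ in $F$, which has finite index. Hence (\ref{pres}) presents a multiple HNN-extension of $F$, with one edge for each $F$-orbit in $Q$. By Britton's lemma,
\begin{equation}\label{britton}
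q\,v\,q'^{-1}\in F\quad\text{if and only if}\quad q'=q\cdot v.
\end{equation}
The vertices of the Bass--Serre tree are the cosets $gF$. For $q\in Q_t$ we say that the edge from $gF$ to $gqF$ is {\it ascending} and has type $t$. Each vertex has finitely many descending edges. By (\ref{push}), an ascending path from $F$ of type $(t_1,\dots,t_k)$ can be written as
\begin{equation}\label{path}
F,\quad uq_1F,\quad\dots,\quad uq_1\cdots q_kF\qquad(u\in F,\ q_j\in Q_{t_j}).
\end{equation}
The {\it axis} of a nontrivial element of $F$ will always mean its axis in the Cayley tree of $F$.

\begin{lemma}\label{lT}
A nontrivial element $w\in F$ fixes at most one ascending edge at the vertex $F$. The ascending paths from $F$ fixed by $w$ have bounded length.
\end{lemma}

$\square$ \: If $w$ fixes $uqF$, then $w=u\phi_q(v)u^{-1}$ with $q\cdot v=q$. Changing $u$ and $q$ by means of (\ref{push}), we may assume that $v$ is cyclically reduced. The axis of $w$ is then divided into blocks, which correspond to the letters on the axis of $v$. If the factor $W_{q',y}$ of such a block begins at the vertex $u'\in F$, then $u'q'F=uqF$ by (\ref{push}).

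Two fixed ascending edges give two such divisions. Some block of the first shares $\ell$ consecutive letters with some block of the second. By (W1) they come from the same factor beginning at the same vertex, so the edges coincide. Finally, the translation length of $w$ is at least twice that of $v$, which gives the second statement. \: $\blacksquare$

\subsection*{5. Proof of Theorems \ref{th1} and \ref{th2}.}

We begin with a criterion for quasiconvexity. Consider the smallest set of nonempty reduced words which contains $\Sigma^{\pm1}$ and is closed under passing to subwords and under all the maps $\phi_q$. We call its elements {\it leaves}. A leaf which is not a letter is a subword of $\phi_q(v)$ for some $q$ and some leaf $v$.

\begin{lemma}\label{lQ}
Let $K\subseteq F$ be defined by a finite $\Sigma$-graph. If the leaves readable in this graph have bounded length, then $K$ is quasiconvex in $G$.
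\end{lemma}

$\square$ \: Let $\nu(w)$ be the least number of leaves whose concatenation is the reduced word $w$. Since subwords of leaves are leaves, $\nu(ww')\leqslant\nu(w)+\nu(w')$. We claim that
\begin{equation}\label{nu}
\nu(\phi_q(v))=\nu(v).
\end{equation}
The inequality $\leqslant$ follows from subadditivity. Conversely, let $\phi_q(v)$ be a concatenation of leaves $w_1\cdots w_k$. We assign each block of $\phi_q(v)$ to one of the $w_j$. If some $w_j$ shares at least $2\ell$ letters with the block, we choose such a $w_j$. Otherwise the block contains some $w_j$ entirely, and we choose that one; it receives no other block. The blocks assigned to one $w_j$ are consecutive. It suffices to show that the corresponding letters of $v$ form a leaf.

This is clear if there is one block. Otherwise $w_j$ is a subword of $\phi_{q'}(v')$ for some leaf $v'$. Lay out $\phi_q(v)$ and $\phi_{q'}(v')$ in the Cayley tree so that the two occurrences of $w_j$ coincide. Each of our blocks shares $2\ell$ letters with $w_j$, hence $\ell$ consecutive letters with a block of $\phi_{q'}(v')$. By (W1) the two corresponding factors are the same word laid along the same path. Distinct factors of $\phi_{q'}(v')$ begin at distinct vertices, so consecutive factors are matched with consecutive factors. Thus our letters of $v$ form a subword of $v'$, and (\ref{nu}) is proved.

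Now write $w\in F$ as a word $u_0q_1^{\pm1}u_1\cdots q_k^{\pm1}u_k$ of length $|w|_G$, with $u_j\in F$. Then $\sum\nu(u_j)\leqslant|w|_G$. By Britton's lemma, the stable letters can be eliminated by repeatedly replacing $q\,v\,(q\cdot v)^{-1}$ with $\phi_q(v)$, or $q^{-1}\phi_q(v)(q\cdot v)$ with $v$. By (\ref{nu}) and subadditivity, this does not increase $\sum\nu(u_j)$. Hence $\nu(w)\leqslant|w|_G$. For $w\in K$ all subwords of $w$ are readable, so $|w|$ is at most a constant multiple of $\nu(w)$. \: $\blacksquare$

\vspace{0.2cm}
Put $H=\langle a_1,b\rangle$. A leaf longer than $2\Lambda$ contains a block, and so involves $a_2$. By Lemma \ref{lQ}, $H$ is quasiconvex.

Let $\phi^\circ_q(v)$ be the word $\phi_q(v)$ with its first $\ell$ and last $\ell$ letters deleted. If $v$ is a subword of $v'$, then $\phi^\circ_{q'}(v')$ contains $\phi^\circ_q(v)$ for some $q$ of the same type as $q'$. A {\it word of type} $\tau=(t_1,\dots,t_k)$ is a word
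$$\phi^\circ_{q_1}\phi^\circ_{q_2}\cdots\phi^\circ_{q_k}(y),\qquad q_j\in Q_{t_j},\quad y\in\Sigma^{\pm1}.$$

\begin{lemma}\label{lType}
{\rm(1)} For each $k$, every sufficiently long leaf contains a word of some type of length $k$.

{\rm(2)} If a nontrivial $w\in F$ fixes an ascending path from $F$ of type $\tau$, then the axis of $w$ contains a word of type $\tau$.
\end{lemma}

$\square$ \: We use induction on the length of the type. In (1), a long leaf $w$ is a subword of $\phi_q(v)$, where $v$ is a leaf. The blocks lying in $w$ correspond to a subword $v'$ of $v$ with $|v'|\geqslant|w|/\Lambda-2$, and $w$ contains some $\phi^\circ_{q'}(v')$. Apply the inductive hypothesis to the leaf $v'$.

In (2), write $w=u\phi_q(v)u^{-1}$ as in the proof of Lemma \ref{lT}. Then $v$ fixes an ascending path from $F$ of type $(t_2,\dots,t_k)$. For each word $v'$ on the axis of $v$, the axis of $w$ contains $\phi^\circ_{q'}(v')$ for some $q'\in Q_{t_1}$. \: $\blacksquare$

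\vspace{0.2cm}
For a row vector $\xi\in\mathbb Q^d$ and a reduced word $w$, let $\osc_\xi(w)$ be the maximum of $|\xi\,p_1(u)|$ over all subwords $u$ of $w$.

\begin{lemma}\label{lOsc}
There is a positive integer $\lambda$ such that for all $\xi$, all $q\in Q_t$ and all $v\neq1$, writing $\xi'=\xi M_t$, we have
$$\osc_{\xi'}(v)-D\|\xi'\|\;\leqslant\;\osc_\xi(\phi^\circ_q(v))=\osc_\xi(\phi_q(v))\;\leqslant\;\osc_{\xi'}(v)+\lambda\|\xi\|.$$
\end{lemma}

$\square$ \: By (W2), all cancelled or deleted letters are killed by $p$. This gives the equality. It also shows that the blocks corresponding to a subword $v'$ of $v$ form a subword $u$ of $\phi_q(v)$ with $p_1(u)=\psi_1(q',v')$ for some $q'\in Q_t$. By the definition of $\psi_1$,
$$|\xi\,p_1(u)-\xi'p_1(v')|\leqslant D\|\xi'\|.$$
The lower bound follows. Any subword of $\phi_q(v)$ consists of such a word $u$, possibly empty, and at most $2\Lambda$ further letters. So it suffices to choose $\lambda$ with $D\|\xi M_t\|+2\Lambda\|\xi\|\leqslant\lambda\|\xi\|$ for all $\xi$ and $t$. \: $\blacksquare$

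\vspace{0.2cm}
We can now define the subgroups. Put $L=1+2\lambda d$. For a code $n$, let $\Gamma_n$ be the $\Sigma$-graph with vertex set $4^{-n}\Z\cap[-L,L]$, which has an edge labelled $a$ from $r$ to $r+\xi_0p_1(a)$ whenever both numbers are vertices. Let $K_n\subseteq F$ be the subgroup defined by $\Gamma_n$ with base vertex $0$. A basis of $K_n$ can be computed from $n$, and
\begin{equation}\label{rank}
r(K_n)\leqslant|\Sigma|\,(2L\cdot4^n+1).
\end{equation}
A word $w$ readable in $\Gamma_n$ has $\osc_{\xi_0}(w)\leqslant2L$. If $\xi_0p_1(w)=0$ and $\osc_{\xi_0}(w)\leqslant L$, then $w\in K_n$.

Call a finite sequence of moves $\tau$ {\it admissible} if some word of type $\tau$ is readable in $\Gamma_n$.

\begin{lemma}\label{lAdm}
If the run of $n$ is finite, then there are finitely many admissible sequences. If it is infinite, then for each $k$ all but finitely many admissible sequences begin with the first $k$ moves of the run.
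\end{lemma}

$\square$ \: Suppose not. By K\"onig's lemma there is an infinite sequence $t_1,t_2,\dots$, different from the run, each initial segment of which extends to a longer admissible sequence. There is $k\geqslant1$ with
\begin{equation}\label{fatal}
2\|\xi_k\|\geqslant L+\|\xi_1\|+\dots+\|\xi_{k-1}\|.
\end{equation}
Indeed, otherwise the right-hand side would be at most $(3/2)^kL$ for all $k$, contrary to Lemma \ref{lM}.

Take a readable word whose type properly extends $(t_1,\dots,t_k)$. It has the form $w=\phi^\circ_{q_1}\cdots\phi^\circ_{q_k}(v)$, where by (W2) the word $v$ contains $a_j^m$ or $a_j^{-m}$ for every $j$. Hence $\osc_{\xi_k}(v)\geqslant m\|\xi_k\|/d$. By Lemma \ref{lOsc} and (\ref{fatal}),
$$\osc_{\xi_0}(w)\geqslant\frac md\|\xi_k\|-D\sum_{j=1}^k\|\xi_j\|\geqslant\Bigl(\frac md-3D\Bigr)\|\xi_k\|=5\|\xi_k\|>2L.$$
So $w$ is not readable, a contradiction. \: $\blacksquare$

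\begin{lemma}\label{lRun}
Let $t_1,\dots,t_N$ be the first $N$ moves of the run of $n$, and let $g=q_1\cdots q_N$ with $q_k\in Q_{t_k}$.
\begin{enumerate}
\item If $v=a_1^jb^ra_1^{-j}$, $|j|\leqslant2^N$, $r\geqslant1$ and $gvg^{-1}\in F$, then $gvg^{-1}\in K_n$.
\item If $j\neq0$, then $ga_1^jg^{-1}\notin K_n$.
\end{enumerate}
\end{lemma}

$\square$ \: Suppose that $v$ and $w=gvg^{-1}$ both lie in $F$. Put $v_N=v$ and $v_{k-1}=q_kv_kq_k^{-1}$. The element $w$ fixes the whole path from $F$ to $gF$, so all $v_k$ lie in $F$. By (\ref{britton}) and (\ref{push}),
\begin{equation}\label{chain}
q_k\cdot v_k=q_k,\qquad v_{k-1}=\phi_{q_k}(v_k).
\end{equation}
Thus $p_1(v_{k-1})=M_{t_k}p_1(v_k)$, and so $\xi_0p_1(w)=\xi_Np_1(v)$.

The first coordinate of $\xi_N$ is $2^{-N}$. For $v=a_1^j$ we get $\xi_0p_1(w)=2^{-N}j$, which proves the second statement. In the first statement, $\xi_0p_1(w)=0$ and $\osc_{\xi_N}(v)\leqslant1$. By Lemmas \ref{lOsc} and \ref{lM},
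$$\osc_{\xi_0}(w)\leqslant1+\lambda\sum_{k=0}^{N-1}\|\xi_k\|\leqslant1+2\lambda d=L.$$
Hence $w\in K_n$. \: $\blacksquare$

\begin{lemma}\label{lIff}
The subgroup $K_n$ is quasiconvex in $G$ if and only if the run of $n$ is finite.
\end{lemma}

$\square$ \: If the run is finite, then the leaves readable in $\Gamma_n$ have bounded length, by Lemmas \ref{lAdm} and \ref{lType}(1). So Lemma \ref{lQ} applies.

Suppose the run is infinite, and let $g$ be as in Lemma \ref{lRun}, with $N$ arbitrary. There are finitely many descending paths of length $N$ from a vertex, so $F\cap g^{-1}Fg$ has finite index in $F$. Choose $r\geqslant1$ with $w=gb^rg^{-1}\in F$. Then $w\in K_n$. For all $j\geqslant1$ we have $|w^j|_G\leqslant2N+rj$, whereas $|w^j|\geqslant2^Nrj$ by (\ref{chain}) applied to $b^{rj}$. So $K_n$ is distorted. \: $\blacksquare$

\vspace{0.2cm}
Applied to the configurations of $\mathcal M_1$, Lemma \ref{lIff} proves Theorem \ref{th2}.

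We now finish the proof of Theorem \ref{th1}. Let $n$ be the code of a configuration of $\mathcal M_1$ whose run has finite length $N$. Take $g$ as in Lemma \ref{lRun}, and put $K=g^{-1}K_ng$. This subgroup is free and quasiconvex.

All moves of this run have the operation ${\rm id}$. So if $v\in\ker p$, then $q_k\cdot v=q_k$ and $\phi_{q_k}(v)\in\ker p$ for each $k$, whence $gvg^{-1}\in F$. By Lemma \ref{lRun}, the subgroup $H\cap K$ contains $a_1^jba_1^{-j}$ for all $|j|\leqslant2^N$, and it contains no nontrivial power of $a_1$. Therefore its Schreier graph in $H$ has loops labelled $b$ at $2^{N+1}+1$ distinct vertices, and
\begin{equation}\label{big}
\rr(H\cap K)\geqslant2^{N+1}.
\end{equation}
Suppose that $\rr(H\cap K)\leqslant\Theta(\rr(K))$ for all quasiconvex free $K$, with $\Theta$ recursive. Then (\ref{rank}) and (\ref{big}) give a bound, computable from $n$, for the length of any finite run of $\mathcal M_1$. This decides the halting problem of $\mathcal M_1$, which is impossible. Theorem \ref{th1} follows.

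\subsection*{6. Proof of Theorem \ref{th3}.}

Let $n$ be the code of the chosen configuration of $\mathcal M_2$, and put $K=K_n$. By Lemma \ref{lIff}, $K$ is not quasiconvex. The operations along this run have the following effect.

\begin{lemma}\label{lKill}
For every homomorphism $\chi$ from $G$ to a finite $2$-group there is $k$ with the following property. If $w\in F$ fixes an ascending path from $F$ whose type consists of the first $k$ moves of the run of $n$, then $\chi(w)=1$.
\end{lemma}

$\square$ \: By (\ref{pro2}) and the choice of $\varepsilon$, there is a homomorphism $\rho$ from $E$ to a finite 2-group $R$ with $\ker(\rho\varepsilon)\subseteq\ker\chi$. By Lemma \ref{lS} we may assume that $R\subseteq S$ acts freely on some $\Omega^r$. Choose a product $\theta$ of the $\theta_{j,\sigma}$ such that $\pi\theta$ restricts to $\rho$ on $E$.

By the choice of $\mathcal M_2$, there is $k$ such that the operations of the moves $t_k,t_{k-1},\dots$ of the run begin as follows. The operation of $t_k$ is $\varepsilon$. Then, with ${\rm id}$ omitted, come the factors of $\theta$ in the order in which they are applied, and then $r$ copies of $\delta$.

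Write the path in the form (\ref{path}), and put $v_j=(uq_1\cdots q_j)^{-1}w\,(uq_1\cdots q_j)\in F$. As in (\ref{chain}),
$$q_j\cdot v_j=q_j,\qquad p_2(v_{j-1})=\psi_2(q_j,v_j).$$
Follow $p_2(v_j)$ as $j$ decreases. First we get $p_2(v_{k-1})=\varepsilon(v_k)$. When the first $\delta$ is reached, we have $\pi(p_2(v_j))=\rho\varepsilon(v_k)$. At each $\delta$, the equality $q_j\cdot v_j=q_j$ says that the current element of $S$ fixes the letter $\omega(q_j)$, and this element is then replaced by its section at that letter. After $r$ such moves we conclude that $\rho\varepsilon(v_k)$ fixes a point of $\Omega^r$. So it is trivial, and $\chi(v_k)=1$. Since $w$ is conjugate to $v_k$ in $G$, also $\chi(w)=1$. \: $\blacksquare$

\vspace{0.2cm}
Suppose now that an element $x\neq1$ fixes infinitely many cosets $gK$. After conjugating, we may assume that $x\in K$. For each such coset, $x$ fixes the vertex $gF$. A nontrivial element of $F$ fixes finitely many points of $F/K$, so each vertex arises from finitely many of these cosets. Thus infinitely many vertices arise.

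The element $x$ fixes the reduced path from $F$ to $gF$. By Lemma \ref{lT}, a descending edge of this path is never followed by an ascending one. So the path first ascends and then descends, and by the same lemma there are finitely many possibilities for its ascending part. Each vertex has finitely many descending edges. Hence the descending parts have unbounded length.

Reverse the descending part and translate it by $g^{-1}$. We find that the elements $w=g^{-1}xg\in K$ fix arbitrarily long ascending paths from $F$. Every word on the axis of an element of $K$ is readable in $\Gamma_n$. So by Lemma \ref{lType}(2) the types of these paths are admissible. By Lemma \ref{lAdm}, for every $k$ one of these types begins with the first $k$ moves of the run.

By Lemma \ref{lKill}, every homomorphism from $G$ to a finite 2-group kills a conjugate of $x$, and so kills $x$. This contradicts (W4), and the proof of Theorem \ref{th3} is complete.

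We finally notice that $K$ has infinite height. In Lemma \ref{lRun}, choose $r\geqslant1$ such that all conjugates of $b^r$ in $F$ lie in $F\cap g^{-1}Fg$. Then $b^r$ fixes the $2^{N+1}+1$ distinct cosets $a_1^{-j}g^{-1}K$ with $|j|\leqslant2^N$.

\end{document}
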